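\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbf J}
\newcommand{\HH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sac}{\Sigma_{\mathrm{ac}}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Slowly varying perturbations]{Absolutely continuous spectrum of ergodic and reflectionless Jacobi operators under slowly varying perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Jacobi operators
\[
(\J\psi)(n)=a_n\psi(n+1)+(b_n+V_n)\psi(n)+a_{n-1}\psi(n-1),
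\]
where $V$ tends to zero and has square-summable variation. The background $(a,b)$ is any reflectionless operator, for example an almost periodic one, and may have Cantor spectrum.

Our main result is a condition for preservation of the absolutely continuous spectrum that involves only the geometry of the background spectrum and the distribution function of $|V|$. It is sharp for power decay of $V$, and for logarithmic decay it leads to an exact formula for the essential support.

For the subcritical almost Mathieu operator with Diophantine frequency, the potential $(\log n)^{-s}$ preserves all of the absolutely continuous spectrum if $s>1$ and destroys all of it if $s\le1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\{a_n\}_{n\in\Z}$ and $\{b_n\}_{n\in\Z}$ be bounded real sequences with $\inf a_n>0$. The Jacobi operator $\HH$ on $\ell^2(\Z)$ with these coefficients will be called the background. We perturb its restriction to $\ell^2(\N)$:
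\begin{equation}\label{op}
(\J\psi)(n)=a_n\psi(n+1)+(b_n+V_n)\psi(n)+a_{n-1}\psi(n-1),\qquad \psi(0)=0 .
\end{equation}
The real sequence $V$ is always assumed to satisfy
\begin{equation}\label{var}
\lim_{n\to\infty}V_n=0,\qquad \sum_{n=1}^\infty|V_{n+1}-V_n|^2<\infty .
\end{equation}
We write $V_1^*\ge V_2^*\ge\dots$ for the non-increasing rearrangement of $|V_n|$.

The essential support $\Sac(\J)$ of the a.c.\ spectrum is the set of $E\in\R$ at which $\im\langle\delta_1,(\J-E-i0)^{-1}\delta_1\rangle$ is finite and positive. Statements about this set are meant up to sets of Lebesgue measure zero.

For $z\notin\R$, let $u^\pm(z)$ be nonzero solutions of $\HH u=zu$ that are square-summable at $\pm\infty$, and put $w_n^\pm=a_{n-1}u^\pm_{n-1}/u^\pm_n$. The background is \emph{reflectionless} on a Borel set $Z\subset\sigma(\HH)$ if
\begin{equation}\label{refl}
w_n^+(t+i0)=w_n^-(t-i0)\qquad\text{for all $n$ and a.e.\ $t\in Z$.}
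\end{equation}
By Kotani theory \cite{SiK,Rem}, almost every member of an ergodic family is reflectionless on the set where the Lyapunov exponent vanishes. By Remling's theorem \cite{Rem}, the right limits of any bounded Jacobi operator are reflectionless on its $\Sac$. So for ergodic and almost periodic backgrounds, (\ref{refl}) holds wherever there is a.c.\ spectrum to preserve.

We measure the decay of $V$ by the decreasing function
\begin{equation}\label{Psi}
\Psi(r)=\left(\frac1{r^5}+\frac{\#\{n:|V_n|\ge r\}}r\right)^{1/2},\qquad r>0 .
\end{equation}
The main theorem of the paper reads as follows.

\begin{theorem}\label{main}
Let $\HH$ be reflectionless on $Z$. Then $\Sac(\J)$ contains almost every $E\in Z$ for which
\begin{equation}\label{cond}
I(E)=\int_{\R\setminus Z}\Psi\Big(\frac{|t-E|}5\Big)\,dt<\infty .
\end{equation}
\end{theorem}

By a gap we mean a bounded component $G$ of $\R\setminus\sigma(\HH)$. Its length is $|G|$ and its centre is $E_G$. Condition (\ref{cond}) has a Landau--Zener interpretation. If the local energy $E-V_n$ crosses a gap at distance $r$ from $E$, the reflected amplitude should be about $|G|\,|V_{n+1}-V_n|^{-1/2}$. For regularly decaying $V$ this is $|G|$ times the square root of the second term in (\ref{Psi}).

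\begin{theorem}\label{gaps}
Let $\HH$ be reflectionless on $\sigma(\HH)$, with gap lengths $g_1\ge g_2\ge\dots$. If
\begin{equation}\label{series}
\sum_k\int_0^1\min\big(1,g_k\Psi(r)\big)\,dr<\infty,
\end{equation}
then $\Sac(\J)=\sigma(\HH)$. This applies in each of the following cases.
\begin{enumerate}
\item[(a)] There are finitely many gaps.
\item[(b)] $g_k\le C\exp(-ck^{1/d})$ and $\sum_{n\ge2} V_n^*(\log n)^{d-1}/n<\infty$, for some $d\in\N$.
\item[(c)] $\sum_kg_k^{2/(p+1)}<\infty$ and $V_n^*=O(n^{-1/p})$, for some $p\ge4$.
\end{enumerate}
\end{theorem}

The gap bound in (b) holds for small analytic quasi-periodic potentials with a Diophantine vector of $d$ frequencies \cite{LYZZ}.

The next two theorems show how close these conditions are to being necessary. Put $\widehat V(t)=\sup_{n\ge t}|V_n|$. For $s>5/2$, let $\mathsf E_s$ be the Cantor set obtained from $[-2,2]$ by removing, at step $j=1,2,\dots$, the middle open interval of length $2^{-sj}$ from each of the $2^{j-1}$ remaining intervals. This set is homogeneous, so it is the spectrum of almost periodic Jacobi operators that are reflectionless on it \cite{SY}.

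\begin{theorem}\label{sharp}
Let $\HH$ be reflectionless on $\sigma(\HH)$.
\begin{enumerate}
\item[(a)] Suppose that $\sum_G|G|^\kappa<\infty$ for some $\kappa<1$. Let $V_{n+1}-V_n=O(n^{-\delta})$ for some $\delta>1/2$, and let $\widehat V(t^2)\ge c\,\widehat V(t)>0$ for $t\ge2$. Then
\[
\Sac(\J)=\big\{E\in\sigma(\HH):\ |E-E_G|<\widehat V(1/|G|)\text{ for only finitely many }G\big\}.
\]
\item[(b)] Suppose that $\sigma(\HH)=\mathsf E_s$ and $V_n=n^{-\gamma}$. Then $\Sac(\J)=\mathsf E_s$ if $\gamma>1/(2s-1)$, and $\Sac(\J)=\emptyset$ if $0<\gamma<1/(2s-1)$.
\end{enumerate}
\end{theorem}

Part (a) covers every potential $(\log(n+1))^{-s}$, $s>0$. Part (b) shows that the exponent $2/(p+1)$ in Theorem \ref{gaps}(c) cannot be increased.

\begin{theorem}\label{amo}
Let $a_n=1$ and $b_n=2\lambda\cos2\pi(\theta+n\alpha)$, where $0<\lambda<1$, $\alpha$ is Diophantine and $\theta$ is arbitrary.
\begin{enumerate}
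\item[(a)] If $\sum V_n^*/n<\infty$, then $\Sac(\J)=\sigma(\HH)$.
\item[(b)] If $\sum V_n^*/n=\infty$, $\alpha$ is of bounded type, and $V_{n+1}-V_n=O(n^{-\delta})$ for some $\delta>0$, then $\Sac(\J)=\emptyset$.
\item[(c)] If $V_n=c\,(\log(n+1))^{-s}$ with $c\ne0$, then $\Sac(\J)=\sigma(\HH)$ for $s>1$ and $\Sac(\J)=\emptyset$ for $0<s\le1$.
\end{enumerate}
\end{theorem}

The convergence of $\sum V_n^*/n$ means that $V$ belongs to the Macaev ideal, which contains every Schatten class. Thus for the golden mean, say, a regularly behaved perturbation leaves either all of the a.c.\ spectrum or none of it, and membership in this ideal decides which.

Results on perturbations of small variation go back to Weidmann \cite{Wei}, who treated potentials of bounded variation on the free background. Golinskii and Nevai \cite{GN} handled periodic backgrounds. Square-summable perturbations were treated by Deift and Killip \cite{DK} in the free case and by Killip \cite{Kil} in the periodic case. Last \cite{Last} conjectured that the two kinds of hypotheses can be merged, and Denisov \cite{Den} proved this for the free background. The periodic case is our starting point \cite{KS}.

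\begin{theorem*}[\textbf{Kaluzhny--Shamis}]
Suppose that the coefficients of a Jacobi operator converge to $q$-periodic sequences and that their differences with step $q$ are square-summable. Then its $\Sac$ is the spectrum of the limiting periodic operator.
\end{theorem*}

Last and Lukic \cite{LL} removed the assumption of convergence. All of these arguments work on an interval of energies inside a band, where the Floquet solutions are analytic. A Cantor spectrum contains no such interval, and the obstruction is real. Last \cite{Last} showed that a decaying perturbation of bounded variation can remove all a.c.\ spectrum from a non-periodic background, by holding each energy in a gap for a long time. Our negative results are quantitative forms of his argument.

Less is known in the positive direction beyond periodicity. Yuditskii \cite{Yud} described the square-summable perturbations of finite gap operators. Kiselev \cite{Kis} gave a stability criterion for general backgrounds and decay faster than $x^{-3/4}$, conditional on bounds for certain integral operators. Breuer and Last \cite{BL} treated random square-summable perturbations. Damanik, Li, You and Zhou \cite{DLYZ} studied decaying perturbations of quasi-periodic operators. We know of no earlier result showing that the a.c.\ spectrum of the almost Mathieu operator survives a perturbation such as $n^{-1/3}$.

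Our theorems concern diagonal perturbations and variation with step one. They do not exclude embedded singular spectrum. We do not prove that the term $r^{-5}$ in (\ref{Psi}), or the resulting restriction $p\ge4$, is optimal.

The proof uses neither KAM theory nor any dynamical property of the background. By (\ref{refl}), $w^+_n$ and $w^-_n$ form one function whose only failure of analyticity is a jump across $\R\setminus Z$. We average this function over a disc of radius $|V_n|$ and compare the result with the Weyl function of $\J$ in the hyperbolic metric. Controlling the spectral density through a harmonic function is an idea taken from \cite{Kil,Den,KS}, and our entropy inequality is akin to the formula of Bessonov and Denisov \cite{BD}. The use of functions with small $\db$-derivative goes back to Dyn'kin \cite{Dyn} and, for cocycles, to Avila and Krikorian \cite{AK}.

Section \ref{s:outline} outlines the proof and states a general criterion. The averaged Weyl functions are constructed in Section \ref{s:avg}, and the criterion is proved in Section \ref{s:ent}. Section \ref{s:main} contains the proofs of Theorems \ref{main} and \ref{gaps}, and Section \ref{s:sharp} those of Theorems \ref{sharp} and \ref{amo}.

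\section{Outline of the proof}\label{s:outline}

We write $z=x+iy$, $\db=\partial/\partial\bar z$, and $dA$ for area measure. The norm $\|\cdot\|$ is the $\ell^2$ norm in the index $n$. Let
\[
T_n(w)=z-b_n-V_n-\frac{a_n^2}w .
\]
For $y>0$ put $W_n(z)=-1/\langle\delta_n,(\J_n-z)^{-1}\delta_n\rangle$, where $\J_n$ is the restriction of $\J$ to $\{n,n+1,\dots\}$. These functions are holomorphic, and
\begin{equation}\label{ric}
W_n=T_n(W_{n+1}),\qquad \im W_n\ge y,\qquad |W_n|\le C(|z|+1/y).
\end{equation}
Suppose that, for some $n_0$, the point $W_{n_0}(E+iy)$ stays in a compact subset of $\C_+$ as $y\searrow0$. By (\ref{ric}) the same is then true of $W_1$. Almost every such $E$ therefore belongs to $\Sac(\J)$.

We shall compare $W_n$ with an approximate solution of (\ref{ric}) on the cones
\[
\Gamma_E=\{x+iy:\ |x-E|<|y|<y_0\},\qquad \Gamma_E^+=\Gamma_E\cap\C_+ .
\]

\begin{prop}\label{crit}
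Let $S\subset\R$ be bounded and measurable, and let $0<y_0\le1$. Let $\nu_n$, $n\ge n_0$, be $C^1$ functions on $\bigcup_{E\in S}\Gamma_E$ with values in a compact set $K\subset\C_+$. Assume that for each $\epsilon>0$ all but finitely many of them are holomorphic where $|y|>\epsilon$. Put $e_n=T_n(\nu_{n+1})-\nu_n$.

Suppose there is a constant $C$ such that for every $E\in S$ and $z\in\Gamma_E$,
\begin{align}
&|\nu_n(z)-\nu_n(\bar z)|\le C|y|^{1/2},\qquad |\db\nu_n(z)|\le C,\label{h1}\\
&\|e(z)\|\le C,\qquad \|e(z)-e(\bar z)\|\le C|y|^{1/2},\label{h2}\\
&\|\db e(z)\|+|y|\,\|\db\nu(z)\|\le A_E(|y|),\label{h3}
\end{align}
where $A_E\ge1$ is non-increasing and
\begin{equation}\label{h4}
\int_0^{y_0}A_E(y)\,\frac{dy}{\sqrt y}\le C .
\end{equation}
Then $S\subset\Sac(\J)$.
\end{prop}

Monotonicity and (\ref{h4}) give $A_E(y)\le Cy^{-1/2}$, which we use several times.

The proposition holds for every bounded Jacobi operator with $\inf a_n>0$, since neither (\ref{var}) nor (\ref{refl}) enters its proof. For example, it contains the Kaluzhny--Shamis theorem. There one takes for $\nu_n$ the Weyl function of the $q$-periodic operator that agrees with $\J$ on the sites $n,\dots,n+q-1$, continued holomorphically through an interval inside a band.

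For Theorem \ref{main} the obvious choice would be $\nu_n(z)=w_n^+(z-V_n)$. This function degenerates when $z-V_n$ approaches a gap. Averaging removes the degeneracy, at the cost of a $\db$-derivative and an error in the recursion. Both are controlled by the measure of $\R\setminus Z$ near $E$.

To prove Proposition \ref{crit}, we bound the hyperbolic distance from $W_{n_0}$ to $\nu_{n_0}$ by the real part of an explicit function $U$. We then show that $\log U$ is close enough to a holomorphic function to obey Fatou's theorem.

\section{Averaged Weyl functions}\label{s:avg}

Let $w_n=w_n^+$ on $\C_+$ and $w_n=w_n^-$ on $\C_-$. Then $w_n$ maps both half-planes into $\C_+$, and
\begin{equation}\label{ric0}
w_n=z-b_n-a_n^2/w_{n+1}.
\end{equation}
Let $\mathcal A$ be the class of holomorphic functions $F$ on $\C\setminus\R$ such that $|F|<1$ and the jump $j(t)=F(t+i0)-F(t-i0)$ vanishes a.e.\ on $Z$. By (\ref{refl}),
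\[
F_n=\frac{w_n-i}{w_n+i}\in\mathcal A .
\]

Fix a smooth radial function $\varphi\ge0$ with integral one, supported in the unit disc. For real $v$ define
\begin{equation}\label{avg}
\widetilde F(z,v)=\iint F(z-v+v\zeta)\,\varphi(\zeta)\,dA(\zeta),\qquad
\nu_n(z,v)=i\,\frac{1+\widetilde F_n(z,v)}{1-\widetilde F_n(z,v)} .
\end{equation}
These functions are smooth wherever $(y,v)\ne(0,0)$. By the mean value property,
\begin{equation}\label{mvp}
\nu_n(z,v)=w_n(z-v)\qquad\text{if }|y|>|v| .
\end{equation}

For the rest of this section, fix $E\in Z$ with
\begin{equation}\label{thick}
\int_{\R\setminus Z}|t-E|^{-5/2}\,dt\le M .
\end{equation}
All constants will depend only on $M$ and $\HH$. Put
\begin{equation}\label{omega}
\omega(r)=\big|[E-5r,E+5r]\setminus Z\big|\le Cr^{5/2}.
\end{equation}

\begin{lemma}\label{smooth}
There are $y_0,v_0>0$ and a compact set $K\subset\C_+$ such that the following holds for all $n$, all $z$ in the closure of $\Gamma_E$, and $|v|\le v_0$. We have $\nu_n(z,v)\in K$, and each of the functions $h=\nu_n$ and $h=1/\nu_n$ satisfies
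\begin{gather}
|\nabla h|\le C,\qquad |h(z,v)-h(\bar z,v)|\le C|y|,\label{l1}\\
|\partial_vh(z,v)-\partial_vh(\bar z,v)|\le C|y|^{1/2},\label{l2}\\
|\db h|\le C\,\frac{\omega(|v|)}{v^2},\qquad |\partial_v\db h|\le C\,\frac{\omega(|v|)}{|v|^3}\qquad(v\neq0).\label{l3}
\end{gather}
Here $\nabla$ is the gradient in $(x,y,v)$, and values at $(z,v)=(E,0)$ are defined by continuity.
\end{lemma}

\begin{proof}
Let $F\in\mathcal A$. For $0<R\le1$ write $F=g_R+s_R$, where
\begin{equation}\label{cauchy}
s_R(z)=\frac1{2\pi i}\int_{|t-E|<R}\frac{j(t)\,dt}{t-z}.
\end{equation}
Since $F$ is bounded, $F$ and $s_R$ have the same distributional $\db$-derivative in the disc $|z-E|<R$. So $g_R$ is holomorphic there. The area integral of $|g_1|$ over $|z-E|<1$ is bounded, because $|j|\le2$. Hence $g_1$ and its first two derivatives are bounded on $|z-E|\le1/2$.

For $|x-E|\le|y|\le1/8$ and $|v|\le1/16$ we obtain
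\[
\widetilde F(z,v)=g_1(z-v)+\frac1{2\pi i}\int_{|t-E|<1}j(t)\,k(t-z,v)\,dt,
\]
where
\[
k(\xi,v)=\iint\frac{\varphi(\zeta)\,dA(\zeta)}{\xi+v-v\zeta}.
\]
The kernel $k$ equals $1/(\xi+v)$ when $|\xi+v|>|v|$. It is smooth on $(\C\times\R)\setminus\{0\}$ and homogeneous of degree $-1$. Its derivatives of order $l$ are therefore $O((|\xi|+|v|)^{-1-l})$.

In the cone, $|t-z|\ge\max(|y|,|t-E|/\sqrt2)$. Together with (\ref{thick}), this gives
\begin{equation}\label{C32}
|\nabla\widetilde F|\le C,\qquad|\nabla^2\widetilde F|\le C|y|^{-1/2}.
\end{equation}
By dominated convergence, $\widetilde F$ and $\nabla\widetilde F$ are continuous up to the vertex. Integrating (\ref{C32}) from $z$ to $E$ and from $E$ to $\bar z$ proves (\ref{l1}) and (\ref{l2}) for $h=\widetilde F$.

Only those $t$ with $|t-z+v|\le|v|$ contribute to $\db\widetilde F$. For them $|y|\le|v|$, and hence $|t-E|\le3|v|$. This proves (\ref{l3}) for $h=\widetilde F$.

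It remains to keep $\widetilde F_n$ away from the unit circle. The class $\mathcal A$ is invariant under composition with automorphisms of the disc. So (\ref{C32}) with $v=0$ improves itself to
\[
\frac{|F'(E+iy)|}{1-|F(E+iy)|^2}\le C,\qquad 0<y\le1/8 .
\]
The points $w_n(E+i/8)$ lie in a fixed compact subset of $\C_+$, as in (\ref{ric}). Integrating in $y$, we find $|\widetilde F_n(E,0)|\le1-2c$ with $c>0$. By (\ref{C32}), $|\widetilde F_n(z,v)|\le1-c$ if $y_0$ and $v_0$ are small. The estimates now pass to $\nu_n$ and $1/\nu_n$ by the chain rule.
\end{proof}

Averaging changes $w_n$ by an amount of order $\omega(|v|)/|v|$. The next lemma says that the error in (\ref{ric0}) is smaller than this by a factor $|v|$. This gain is needed for the sharp exponent in Theorem \ref{gaps}(c).

\begin{lemma}\label{defect}
Let $d_n(z,v)=z-v-b_n-a_n^2/\nu_{n+1}(z,v)-\nu_n(z,v)$. Then $d_n=0$ for $|y|>|v|$. If $z$ is in the closure of $\Gamma_E$, $|y|\le|v|$ and $0<|v|\le v_0$, then
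\[
|d_n(z,v)|\le C\omega(|v|),\qquad|\nabla_zd_n(z,v)|\le C\omega(|v|)/|v| .
\]
\end{lemma}

\begin{proof}
The first claim follows from (\ref{ric0}) and (\ref{mvp}). For the second, consider the polynomial
\[
\Pi(z,X,Y)=(1-X)(1+Y)(z-b_n)+ia_n^2(1-X)(1-Y)-i(1+X)(1+Y)
\]
and the vector function $\mathbf F(z)=(z,F_n(z),F_{n+1}(z))$. Then $\Pi(\mathbf F)=0$ by (\ref{ric0}), and
\[
\Pi(\widetilde{\mathbf F})=(1-\widetilde F_n)(1+\widetilde F_{n+1})\,d_n .
\]
By Lemma \ref{smooth} it is enough to estimate $\Pi(\widetilde{\mathbf F})$.

Put $r=|v|$ and $\rho=\omega(r)/r\le Cr^{3/2}$. The average (\ref{avg}) involves only points of the disc $D=\{|\zeta-E|<4r\}$. Split $\mathbf F=\mathbf g+\mathbf s$ by (\ref{cauchy}) with $R=5r$, the first component of $\mathbf s$ being zero.

For $\zeta\in D$ and $|t-E|\ge5r$ we have $|t-\zeta|\ge|t-E|/5$. So (\ref{thick}) gives $|\mathbf g|+|\mathbf g'|\le C$ on $D$. In particular, $\mathbf s=\mathbf F-\mathbf g$ is bounded on $D$.

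Let $\langle\cdot\rangle$ denote the mean over $D$. Minkowski's inequality in (\ref{cauchy}) gives $\langle|\mathbf s|^{5/3}\rangle^{3/5}\le C\rho$. Hence
\begin{equation}\label{smean}
\langle|\mathbf s|\rangle\le C\rho,\qquad\langle|\mathbf s|^2\rangle\le C\rho^{5/3}\le Cr\rho,\qquad|\widetilde{\mathbf s}|+r|\nabla_z\widetilde{\mathbf s}|\le C\rho .
\end{equation}

Let $\mathcal L$ be the differential of $\Pi$ at $\mathbf g(E)$. On $D$,
\[
0=\Pi(\mathbf g+\mathbf s)=\Pi(\mathbf g)+\mathcal L\mathbf s+O\big(r|\mathbf s|+|\mathbf s|^2\big).
\]
Average this identity as in (\ref{avg}). The holomorphic function $\Pi(\mathbf g)$ is reproduced, and a derivative in $z$ costs a factor $1/r$. In what follows $\mathbf g$ is evaluated at $z-v$. By (\ref{smean}), the function
\[
X_1=\Pi(\mathbf g)+\mathcal L\widetilde{\mathbf s}
\]
satisfies $|X_1|+r|\nabla_zX_1|\le Cr\rho$.

The remaining part of $\Pi(\widetilde{\mathbf F})$ is
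\[
X_2=\Pi(\mathbf g+\widetilde{\mathbf s})-\Pi(\mathbf g)-\mathcal L\widetilde{\mathbf s}=O(r\rho+\rho^2).
\]
Its gradient is
\[
\big(d\Pi(\mathbf g+\widetilde{\mathbf s})-d\Pi(\mathbf g)\big)\nabla_z\mathbf g+\big(d\Pi(\mathbf g+\widetilde{\mathbf s})-\mathcal L\big)\nabla_z\widetilde{\mathbf s}=O\big(\rho+(r+\rho)\rho/r\big).
\]
Since $\rho\le Cr$, the lemma follows.
\end{proof}

\section{The entropy estimate}\label{s:ent}

In this section we prove Proposition \ref{crit}. We work in $\Omega=\bigcup_{E\in S}\Gamma_E^+$, with constants independent of $n$, $z$ and $E$. Enlarge $K$ to a convex compact subset of $\C_+$ that also contains $T_n(\nu_{n+1})$ and $T_n(\nu_{n+1})-iy$ for $z\in\Omega$.

For $W,\nu\in\C_+$ define
\[
\tau(W,\nu)=\frac{|W-\nu|}{\sqrt{\im W\im\nu}},\qquad f(W,\nu)=\frac{|W-\nu|}{|W-\bar\nu|},
\]
\[
\cH(W,\nu)=\log\frac{|W-\bar\nu|^2}{4\im W\im\nu}=\log\Big(1+\frac{\tau^2}4\Big).
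\]
These quantities are invariant under M\"obius automorphisms of $\C_+$, and $f^2=\tau^2/(4+\tau^2)$. For $\xi\in\C_-$ put
\[
P(W,\nu,\xi)=\frac1{\nu-\xi}-\frac1{W-\xi}=\frac{W-\nu}{(W-\xi)(\nu-\xi)},
\]
and let $\Lambda(W,\nu)=P(W,\nu,\bar\nu)$.

If $\nu,\bar\xi\in K$, then $|W-\xi|$ is bounded below and comparable to $|W-\bar\nu|$. Direct differentiation therefore gives
\begin{equation}\label{P}
\partial_{\bar\nu}\cH=\Lambda,\qquad\partial_\nu P=-\frac1{(\nu-\xi)^2},\qquad|P|+|\partial_\xi P|\le Cf(W,\nu).
\end{equation}
Moreover, the second derivatives of $\cH$ and $\Lambda$ in $(\nu,\bar\nu)$ are bounded. All these bounds are uniform in $W\in\C_+$. This matters because we have no a priori control of $W_n$ near the real axis.

Let $\tau_n,f_n,\cH_n,\Lambda_n$ denote the values at $(W_n(z),\nu_n(z))$. Write $h^\#(z)=\overline{h(\bar z)}$ and set
\[
Q_n=e_n^\#\,P(W_n,\nu_n,\nu_n^\#),\qquad
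\eta_n=|e_n^\#-\bar e_n|+|e_n|\,|\nu_n^\#-\bar\nu_n| .
\]
By (\ref{h1}), (\ref{h2}) and (\ref{P}),
\begin{equation}\label{eta}
\|\eta\|\le Cy^{1/2},\qquad|Q_n-\bar e_n\Lambda_n|\le C\eta_nf_n .
\end{equation}

\begin{lemma}\label{major}
For a large constant $C_0$, the series $U=C_0-2\sum_{n\ge n_0}Q_n$ defines a $C^1$ function on $\Omega$, and
\[
1+\cH_{n_0}+cy\|f\|^2\le\re U .
\]
\end{lemma}

\begin{proof}
The map $T_n$ is an automorphism of $\C_+$ followed by translation by $iy$. It sends $W_{n+1}$ to $W_n$ and $\nu_{n+1}$ to $\nu_n+e_n$. Hence
\begin{equation}\label{contr}
\tau(W_n,\nu_n+e_n)\le(1-cy)\,\tau_{n+1}.
\end{equation}

By (\ref{ric}), the points $W_n$ lie in a compact subset of $\C_+$ that depends on $y$. So $\tau_n$ is bounded in $n$, and
\[
\tau_n\le(1-cy)\tau_{n+1}+C(y)|e_n|
\]
with $C(y)$ locally bounded. Iterating and using (\ref{h2}), we see that $\|\tau\|$ and $\|f\|$ are locally bounded in $\Omega$. In particular $\cH_n\to0$.

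Since $|Q_n|\le C|e_n^\#|f_n$, the series $\sum Q_n$ converges and its partial sums are locally bounded. Locally, all but finitely many of its terms are holomorphic. Thus $U\in C^1(\Omega)$, and $\db U=-2\sum\db Q_n$ is a locally finite sum.

From (\ref{contr}) we get
\[
\cH(W_n,\nu_n+e_n)\le\cH_{n+1}+\log(1-cyf_{n+1}^2).
\]
Expanding the left side by Taylor's formula and (\ref{P}) gives
\[
\cH_n+2\re(\bar e_n\Lambda_n)\le\cH_{n+1}-cyf_{n+1}^2+C|e_n|^2 .
\]
Sum over $n\ge n_0$, and use (\ref{eta}) and $f_{n_0}\le1$:
\[
\cH_{n_0}+cy\|f\|^2\le-2\re\sum Q_n+Cy^{1/2}\|f\|+C .
\]
The term $Cy^{1/2}\|f\|$ is at most $\frac c2y\|f\|^2$ plus a constant, and the claim follows.
\end{proof}

\begin{lemma}\label{dbar}
For $E\in S$ and $z\in\Gamma_E^+$,
\[
|\db U(z)|\le CA_E(y)\,y^{-1/2}\,|U(z)| .
\]
\end{lemma}

\begin{proof}
Put $A=A_E(y)$ and $\sigma_n=\db\nu_n$. By (\ref{P}),
\[
\db Q_n=P\,\db e_n^\#+e_n^\#\,\partial_\xi P\;\db\nu_n^\#-\frac{e_n^\#\sigma_n}{(\nu_n-\nu_n^\#)^2}.
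\]
By (\ref{h1})--(\ref{h3}), the first two terms sum to $O(A\|f\|)$. In the third term we replace $e_n^\#,\nu_n^\#$ by $\bar e_n,\bar\nu_n$. The total error is at most $C\|\eta\|\|\sigma\|\le CAy^{-1/2}$. It remains to estimate
\[
B=\sum_{n\ge n_0}\frac{\bar e_n\sigma_n}{(\nu_n-\bar\nu_n)^2}.
\]
The Cauchy--Schwarz inequality is too crude for this sum, so we sum by parts.

Let $\mu_n=T_n'(\nu_{n+1})=a_n^2/\nu_{n+1}^2$. Its modulus is bounded above and below. Since $\cH$ is invariant and $\Lambda=\partial_{\bar\nu}\cH$, every automorphism $T$ satisfies
\[
\Lambda(TW,T\nu)\,\overline{T'(\nu)}=\Lambda(W,\nu).
\]
Translating both arguments by $iy$ multiplies $\Lambda$ by $1+O(y)$. Therefore
\[
\Lambda(W_n,\nu_n+e_n)=\Lambda_{n+1}/\bar\mu_n+O(yf_{n+1}).
\]
On the other hand, Taylor's formula and (\ref{P}) give
\[
\Lambda(W_n,\nu_n+e_n)=\Lambda_n-\frac{e_n}{(\nu_n-\bar\nu_n)^2}+O\big(|e_n|f_n+|e_n|^2\big).
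\]

Equate these two expressions, take complex conjugates, and multiply by $\sigma_n$. The definition of $e_n$ gives $\db e_n=\mu_n\sigma_{n+1}-\sigma_n$, and $|\sigma_n|\le C$ by (\ref{h1}). We obtain
\begin{multline*}
\frac{\bar e_n\sigma_n}{(\nu_n-\bar\nu_n)^2}=\bar\Lambda_n\sigma_n-\bar\Lambda_{n+1}\sigma_{n+1}\\
+O\Big(\big(|\db e_n|+y|\sigma_n|\big)f_{n+1}+|e_n|f_n+|e_n|^2\Big).
\end{multline*}
The main terms telescope, and $\sigma_n(z)=0$ for large $n$. So $|B|\le C+CA\|f\|$.

Altogether, $|\db U|\le CA\,(\|f\|+y^{-1/2})$. By Lemma \ref{major}, $|U|\ge1$ and $\|f\|\le Cy^{-1/2}|U|^{1/2}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Since $\re U\ge1$, the function $u=\log U$ is $C^1$ on $\Omega$ and $|\im u|\le\pi/2$. By Lemma \ref{dbar} and (\ref{h4}),
\[
|\db u|\le\frac Cy,\qquad\iint_{\Gamma_E^+}|\db u|\,\frac{dA}y\le C\quad\text{for all }E\in S .
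\]
Proposition \ref{fatou} of the Appendix shows that $u(E+iy)$ stays bounded as $y\searrow0$, for a.e.\ $E\in S$. By Lemma \ref{major}, so does $\cH_{n_0}(E+iy)$. As $\nu_{n_0}\in K$, the point $W_{n_0}(E+iy)$ stays in a compact subset of $\C_+$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to treat $S=\{E\in Z:I(E)\le M\}$ for each $M\in\N$. Every $E\in S$ satisfies (\ref{thick}). Take $y_0,v_0,K$ from Lemma \ref{smooth}, and choose $n_0$ so that $|V_n|\le v_0$ for $n\ge n_0$. Define
\[
\nu_n(z)=\nu_n(z,V_n).
\]
These functions do not depend on $E$. By (\ref{mvp}), $\nu_n$ is holomorphic for $|y|>|V_n|$. We check the remaining hypotheses of Proposition \ref{crit}.

Fix $E\in S$ and write $r_t=|t-E|/5$, so that $\omega(r)=\int_{\R\setminus Z}\mathbf 1_{\{r_t\le r\}}\,dt$. Put
\[
A(y)=1+\int_{\R\setminus Z}\frac{\sqrt{r_t}\,\Psi(r_t)}{\max(y,r_t)}\,dt .
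\]
This function is non-increasing. Since $\int_0^\infty\frac{dy}{\max(y,r)\sqrt y}=\frac4{\sqrt r}$, we have
\[
\int_0^{1}A(y)\,\frac{dy}{\sqrt y}\le2+4M,\qquad\text{and so}\quad A(y)\le Cy^{-1/2}\ \text{ for }y\le1.
\]

Let $\rho_n(y)=\omega(|V_n|)/|V_n|$ if $|V_n|\ge y$, and $\rho_n(y)=0$ otherwise. The quantity $\sqrt r\,\Psi(r)$ dominates both $r^{-2}$ and $(\#\{n:|V_n|\ge r\})^{1/2}$. Inserting the integral formula for $\omega$ and applying Minkowski's inequality, we get
\begin{equation}\label{three}
\|\rho(y)\|\le A(y),\qquad\sup_{r\ge y}\frac{\omega(r)}{r^3}\le A(y),\qquad\big\|\{\omega(|V_n|)\}_{n\ge n_0}\big\|\le M .
\end{equation}

Put $\epsilon_n=|V_{n+1}-V_n|$. The error in the recursion is
\[
e_n(z)=d_n(z,V_n)-a_n^2\int_{V_n}^{V_{n+1}}\partial_v\frac1{\nu_{n+1}(z,v)}\,dv .
\]
For $z\in\Gamma_E$, Lemmas \ref{smooth} and \ref{defect}, with (\ref{mvp}), (\ref{omega}) and (\ref{three}), give
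\begin{align*}
|e_n(z)|&\le C\omega(|V_n|)+C\epsilon_n,\\
|e_n(z)-e_n(\bar z)|&\le C|y|\,\rho_n(|y|)+C|y|^{1/2}\epsilon_n,\\
|\db e_n(z)|&\le C\rho_n(|y|)+CA(|y|)\,\epsilon_n,\\
|\db\nu_n(z)|&\le C\min\big(1,\rho_n(|y|)/|y|\big).
\end{align*}
In the second line we integrated $\nabla_zd_n$ from $z$ to $\bar z$ through $E$ when $|V_n|\ge|y|$. When $|V_n|<|y|$, the function $d_n(\cdot,V_n)$ vanishes at both points.

Now $\{\epsilon_n\}\in\ell^2$ by (\ref{var}). Using (\ref{three}) and (\ref{l1}), we obtain (\ref{h1})--(\ref{h4}) with $A_E=CA$. Proposition \ref{crit} gives $S\subset\Sac(\J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
Weyl's theorem gives $\Sac(\J)\subset\sigma(\HH)$. By (\ref{series}) and $\sum g_k<\infty$, the function
\[
\sum_G\min\big(1,|G|\,\Psi(\dist(E,G)/5)\big)
\]
is integrable over $E\in\sigma(\HH)$. Hence, for a.e.\ $E\in\sigma(\HH)$,
\begin{equation}\label{gapsum}
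\sum_G|G|\,\Psi(\dist(E,G)/5)<\infty .
\end{equation}
The two unbounded components of $\R\setminus\sigma(\HH)$ contribute a finite amount to $I(E)$, unless $E$ is one of their endpoints. So Theorem \ref{main} applies to a.e.\ $E\in\sigma(\HH)$.

In case (a), condition (\ref{series}) is trivial. In case (b), we have $\sum_k\min(1,g_k\Psi)\le C\log^d(2+\Psi)$. It then suffices to note that
\[
\int_0^1\log^d\big(1+\#\{n:|V_n|\ge r\}\big)\,dr\le\sum_nV_n^*\big(\log^d(n+1)-\log^dn\big)<\infty .
\]
In case (c), $\Psi(r)\le Cr^{-(p+1)/2}$ on $(0,1]$. The $k$th term of (\ref{series}) is therefore at most $Cg_k^{2/(p+1)}$.
\end{proof}

\section{Sharpness}\label{s:sharp}

Call an energy $E$ \emph{blocked} if there is a sequence of triples $(n,l,g)$ with the following properties. The numbers $n$ and $l\le n/2$ are positive integers, $0<g\le1$, $n\to\infty$, and
\begin{equation}\label{block}
\dist(E-V_n,\sigma(\HH))\ge2g,\qquad\max_{|m-n|\le l}|V_m-V_n|\le g,\qquad\frac{gl}{\log n}\to\infty .
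\end{equation}

\begin{lemma}\label{barrier}
Almost no blocked energy belongs to $\Sac(\J)$.
\end{lemma}

\begin{proof}
Let $p_n$ be the orthonormal polynomials of $\J$. The sum $\sum n^{-2}p_n^2$ is integrable with respect to the spectral measure, so $p_n(E)=O(n)$ for a.e.\ $E\in\Sac(\J)$. The same argument applies to $\J_2$, which has the same $\Sac$. Thus, for a.e.\ $E\in\Sac(\J)$, every solution $u$ of the difference equation at energy $E$ is $O(n)$.

Suppose that such an $E$ is blocked. Let $\HH'=\HH+V'$, where $V'_m=V_m$ for $|m-n|\le l$ and $V'_m=V_n$ otherwise. Then $\dist(E,\sigma(\HH'))\ge g$. The Combes--Thomas estimate gives
\[
|\langle\delta_k,(\HH'-E)^{-1}\delta_m\rangle|\le Cg^{-1}e^{-cg|k-m|}.
\]
The vector $(\HH'-E)(\mathbf 1_{[n-l,n+l]}u)$ has size $O(n)$ and is supported within distance one of $n\pm l$. Hence
\[
|u_n|+|u_{n+1}|\le Cng^{-1}e^{-cgl}.
\]
Eventually $g^{-1}\le l\le n$, so the right side tends to zero along the sequence. This holds for two independent solutions, which contradicts the constancy of their Wronskian.
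\end{proof}

We also need the Cassels--Gallagher lemma \cite{Gal}. Let $I_k$ be intervals with $|I_k|\to0$, and let $U_k\subset I_k$ be measurable sets with $|U_k|\ge c|I_k|$. Then almost every point that lies in infinitely many $I_k$ lies in infinitely many $U_k$.

\begin{lemma}\label{cross}
Let $V_{n+1}-V_n=O(n^{-\delta})$ with $0<\delta\le1$, and put $L=4/\delta$. Then almost every $E$ such that $|E-E_G|<\widehat V(|G|^{-L})$ for infinitely many gaps $G$ is blocked.
\end{lemma}

\begin{proof}
For each gap choose $n_G\ge|G|^{-L}$ with $|V_{n_G}|=\widehat V(|G|^{-L})$. By the Cassels--Gallagher lemma, we may assume that $E-E_G$ lies strictly between $0$ and $V_{n_G}$ for infinitely many $G$.

Since $V_n\to0$, for each such gap there is $n\ge n_G$ with
\[
|E-V_n-E_G|\le|V_{n+1}-V_n|\le Cn^{-\delta}.
\]
Also $|G|\ge n^{-\delta/4}$. So (\ref{block}) holds, for $n$ large, with $g=n^{-\delta/4}/8$ and $l=\lfloor n^{\delta/2}\rfloor$.
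\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) For each fixed $\beta>0$, the numbers $\widehat V(|G|^{-\beta})$ and $\widehat V(1/|G|)$ are comparable for small gaps. Consider the set of $E$ such that $|E-E_G|<R\,\widehat V(|G|^{-\beta})$ for infinitely many $G$. By the Cassels--Gallagher lemma, this set does not depend on $R,\beta>0$, up to measure zero. By Lemmas \ref{barrier} and \ref{cross}, it does not meet $\Sac(\J)$.

Now take $\beta=1-\kappa$, where we may assume $\kappa>0$. Almost every other $E\in\sigma(\HH)$ satisfies $|E-E_G|\ge7\widehat V(|G|^{-\beta})$ for all small gaps. Iterating the hypothesis on $\widehat V$ gives $\widehat V(t)\ge c(\log t)^{-C}$ for large $t$. So, for all small gaps,
\[
r=\dist(E,G)/5>\widehat V(|G|^{-\beta})\ge c\big(\log(1/|G|)\big)^{-C}.
\]
It follows that $\#\{n:|V_n|\ge r\}\le|G|^{-\beta}$ and $\Psi(r)\le C|G|^{-\beta}$. Thus (\ref{gapsum}) follows from $\sum|G|^\kappa<\infty$, and Theorem \ref{main} applies.

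(b) If $\gamma>1/(2s-1)$, apply Theorem \ref{gaps}(c) with $p=\max(4,1/\gamma)<2s-1$.

Let $\gamma<1/(2s-1)$. Apart from a countable set, every $E\in\mathsf E_s$ falls to the right of the removed middle interval at infinitely many steps $j$. At such a step there is a gap with
\[
|G|=2^{-sj},\qquad |G|/2\le r=E-E_G\le4\cdot2^{-j}.
\]
Take $n=\lceil r^{-1/\gamma}\rceil$, $g=|G|/8$ and $l=\lfloor c_1gn/r\rfloor$, where $c_1>0$ is small. Since $g\ge cr^s$,
\[
g^2n/r\ge c\,n^{1-\gamma(2s-1)},
\]
which is a positive power of $n$. Hence $gl/\log n\to\infty$, and $|V_n-r|\le Cr/n=o(g)$. For $|m-n|\le l$ we have $|V_m-V_n|\le Clr/n\le g$. So $E$ is blocked, and Lemma \ref{barrier} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amo}]
We use the following known facts. Here $N$ is the integrated density of states, and $\|\cdot\|_{\mathbb T}$ is the distance to $\Z$.
\begin{enumerate}
\item[(i)] The Lyapunov exponent vanishes on $\sigma(\HH)$ \cite{BJ}. Hence $\HH$ is reflectionless on $\sigma(\HH)$ for every $\theta$ \cite{SiK,Rem}. Also, $0<N'(E)<\infty$ for a.e.\ $E\in\sigma(\HH)$ \cite{DS}.
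\item[(ii)] The gaps are labelled $G_k$, $k\in\Z\setminus\{0\}$, so that $N=k\alpha\bmod1$ on $G_k$. They satisfy $e^{-C|k|}\le|G_k|\le Ce^{-c|k|}$ \cite{LYZZ}.
\item[(iii)] Let $\chi>0$ be non-increasing. Then $\liminf_{k\to\infty}\|t-k\alpha\|_{\mathbb T}/\chi(k)=0$ for a.e.\ $t$, in either of two cases. The first is that $\alpha$ is of bounded type and $\sum\chi(k)=\infty$ \cite{Kur}. The second is that $\alpha$ is irrational and $\chi(k)\ge c/k$ \cite{Kim}.
\end{enumerate}

Part (a) follows from (i), (ii) and Theorem \ref{gaps}(b) with $d=1$. It includes the case $s>1$ of part (c).

For the other assertions we may assume $\delta\le1$; in part (c) take $\delta=1$. Let $L=4/\delta$. By (ii), there is an integer $m$ such that $|G_k|^{-L}\le2^{mk}$ for all $k\ge1$. Put $\chi(k)=\widehat V(2^{mk})$.

Since $\widehat V(n)\ge V_n^*$, the hypothesis of (b) gives $\sum\chi(k)=\infty$. In part (c) with $s\le1$ we have $\chi(k)\ge c/k$. So (iii) applies in both cases.

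By (i), the preimage of a null set under $N$ meets $\sigma(\HH)$ in a null set. Hence, for a.e.\ $E\in\sigma(\HH)$, there is a sequence of $k\to\infty$ along which
\[
|N(E)-N(E_{G_k})|=o(\chi(k)).
\]
As $N$ is monotone and $N'(E)>0$, it follows that $|E-E_{G_k}|=o(\chi(k))$ along this sequence. Finally, $\chi(k)\le\widehat V(|G_k|^{-L})$. Lemmas \ref{cross} and \ref{barrier} now give $\Sac(\J)=\emptyset$.
\end{proof}

\appendix
\section{}

\begin{prop}\label{fatou}
Let $S\subset\R$ be bounded and measurable, and let $u$ be a $C^1$ function on $\bigcup_{E\in S}\Gamma_E^+$. Suppose that
\[
|\im u|\le C,\qquad|\db u|\le\frac Cy,\qquad\iint_{\Gamma_E^+}|\db u|\,\frac{dA}y\le C\quad(E\in S).
\]
Then $u(E+iy)$ stays bounded as $y\searrow0$, for a.e.\ $E\in S$.
\end{prop}

\begin{proof}
By Lebesgue's density theorem, it suffices to consider a compact set $S'\subset S$ of uniform density. That is, for some $y_1\in(0,y_0)$, every interval $I$ of length at most $2y_1$ that meets $S'$ satisfies $|S\cap I|\ge|I|/2$.

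Let $\Omega'$ be the union of the cones $\Gamma_E^+\cap\{y<y_1\}$ over $E\in S'$, and put $\phi=\mathbf 1_{\Omega'}\db u$. Each $z\in\Omega'$ belongs to $\Gamma_E^+$ for a set of $E\in S$ of measure at least $y$. Therefore
\[
\iint|\phi|\,dA\le\int_S\iint_{\Gamma_E^+}|\db u|\,\frac{dA}y\,dE<\infty .
\]
For $z\in\C_+$ define
\[
h(z)=\frac1\pi\iint\phi(\zeta)\Big(\frac1{z-\zeta}-\frac1{z-\bar\zeta}\Big)\,dA(\zeta).
\]
This function is continuous, and $\db h=\phi$ in $\C_+$ as distributions. So $u-h$ is holomorphic in $\Omega'$.

Let $z\in\Gamma_E^+$. The disc $|\zeta-z|<y/2$ contributes $O(1)$ to $h(z)$, because $|\phi|\le C/y$ there. Outside this disc, $|z-\bar\zeta|\ge|z-\zeta|\ge|\zeta-E|/4$. Hence
\[
\sup_{\Gamma_E^+}|h|\le C+C\Phi(E),\qquad\Phi(E)=\iint|\phi(\zeta)|\,\frac{\im\zeta}{|\zeta-E|^2}\,dA(\zeta).
\]
Since $\int\Phi\,dE=\pi\iint|\phi|\,dA$, the function $\Phi$ is finite almost everywhere. It is also lower semicontinuous, so the sets $S_R=\{E\in S':\Phi(E)\le R\}$ are compact.

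On the union of the truncated cones over $S_R$, the function $h$ is bounded. There $\exp(i(u-h))$ is holomorphic, and its modulus is bounded above and below. This union consists of finitely many Jordan domains with rectifiable boundary. By the theorems of Fatou and of F.\ and M.\ Riesz, as in Privalov's construction \cite[Chapter III]{Koo}, the function $\exp(i(u-h))$ has a vertical limit at a.e.\ point of $S_R$. This limit is not zero, so $u-h$ has a finite vertical limit there as well. Letting $R\to\infty$ completes the proof.
\end{proof}

\end{document}
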